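\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Arbitrarily large non-radial localized patterns in the Swift-Hohenberg PDE: variational proofs of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that the quadratic-cubic Swift-Hohenberg equation has stationary, non-radial localized patterns of arbitrarily large size. First, at every point of an explicit open set of parameters and for every large integer $N$, we construct a planar pattern whose symmetry group is exactly $D_N$. It covers an area of order $N^2$ and is a local minimizer of the energy in its symmetry class. Hence infinitely many non-radial localized patterns coexist at each of these parameter values. The patterns are bands of bent hexagons, and their curvature limits their growth. Second, for every quadratic coefficient $0<\nu\le 2$, in dimensions two and three, we obtain a non-radial localized pattern of every sufficiently large $L^2$ norm. The corresponding parameter values converge to the Maxwell point. The proofs use neither a non-degeneracy assumption nor computer assistance.
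\end{abstract}

\section{Introduction}

In this paper, we study how large, and how numerous, stationary localized patterns can be in the Swift-Hohenberg (SH) equation \cite{SH}
\begin{equation}\label{eq:SH}
u_t=-\left((1+\Delta)^2u+\mu u-\nu u^2+u^3\right)\bydef-\mF(u),\qquad x\in\R^d,
\end{equation}
where $\mu,\nu>0$ and $d\in\{2,3\}$. Any nonlinearity $\nu_1u^2+\nu_2u^3$ with $\nu_1\neq0$ and $\nu_2>0$ takes this form after rescaling $u$. The computations of Lloyd, Sandstede, Avitabile and Champneys \cite{LSAC} indicate that, on an open set of parameters, the planar equation has infinitely many localized hexagon patterns whose width is unbounded. They also indicate that large patterns gather around the \emph{Maxwell point}, where the best extended pattern has the same energy as $u=0$. We refer to \cite{BHL} for a survey of this picture and of the problems it leaves open.

On the line, the analogous picture is understood through homoclinic snaking \cite{Beck,BDL} and through constrained minimization \cite{Peletier}. In the plane, spatial dynamics applies to radial patterns \cite{LS,Bramburger} and to Galerkin truncations of dihedral ones \cite{HBL1,HBL2}. For the full equation, Cadiot, Lessard and Nave \cite{CLN} gave computer-assisted proofs of three non-radial localized patterns at $\nu=1.6$. Their method has since been used to prove further dihedral patterns \cite{BC} and to decide the stability of individual ones \cite{Cadiot}. Most recently, Xie, Wu and Xie \cite{XWX} validated a compact branch with two folds, along which a patch with seven peaks gains six more. Each of these proofs starts from a numerical approximation, and so reaches patterns of bounded size. To our knowledge, it was not known that \eqref{eq:SH} has non-radial localized patterns of arbitrarily large size, or infinitely many at one parameter value.

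We establish both facts. The main results are the following.
\begin{itemize}
\item \emph{Infinitely many patterns at fixed parameters} (Theorem~\ref{th:dihedral}). Let $0<\nu\le 1/6$ and $0<\mu<8\nu^2/135$. For every large $N$, even or odd, there is a planar localized pattern with symmetry group exactly $D_N$. It exceeds a fixed height on a set of area of order $N^2$, and it belongs to a compact set of patterns which is stable under $D_N$-symmetric perturbations. The number $8\nu^2/135$ is the usual one-mode approximation of the Maxwell point of hexagons.
\item \emph{Patterns of every large mass} (Theorem~\ref{th:large}). Let $0<\nu\le2$ and $d\in\{2,3\}$. For every large $m$ there are a value of $\mu$ and a non-radial localized pattern with $\|u\|_2^2=m$. As $m\to\infty$, $\mu$ tends to the Maxwell point, defined variationally in Section~\ref{sec:maxwell}. This range of $\nu$ contains the value $1.6$ used in \cite{LSAC,CLN,XWX}.
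\end{itemize}
These results do not settle planar snaking. We do not show that the patterns lie on a connected curve with infinitely many folds, and we claim no stability with respect to perturbations that break the symmetry.

The first result rests on a commensurability effect. When $N$ is large, an $N$-fold symmetric function looks, near the circle of radius $r$, like a function on a flat cylinder of circumference $L=2\pi r/N$. Each cylinder has its own Maxwell point $\Lambda(L)$, which is high when hexagons fit around it and lower when they do not. A band of hexagons therefore gains energy at one radius, but cannot spread across a larger radius where $\Lambda(L)<\mu$. Theorem~\ref{th:confinement} makes this precise for every $\nu$: as soon as $\Lambda$ fails to be non-decreasing, infinitely many patterns exist on an open interval of $\mu$. That geometric frustration can limit growth is a familiar idea in the physics of self-assembly \cite{HG}. Our proof uses the penalization method of del Pino and Felmer \cite{dPF}. Taking the order of symmetry as a large parameter is known from second order equations \cite{WY,MPW}, where widely separated copies of a non-degenerate solution are glued together. Here no building block is required.

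For the second result we minimize the energy at fixed mass, as Peletier \cite{Peletier} did on the line with a related constraint. Compactness comes from the oscillating tails, which make any two patterns attract each other in a suitable relative position. This replaces the positivity used in interaction estimates such as those of \cite{BL}. Symmetry breaking comes from a strict inequality between the Maxwell points of the line and of the plane. A different mechanism, based on Fourier extension estimates, was found by Lenzmann and Weth \cite{LW} for focusing power nonlinearities and small mass.

The remainder of the paper has three sections and an appendix. Section~\ref{sec:setup} introduces the energy and the Maxwell points. Section~\ref{sec:analysis} contains two existence theorems valid for all $\nu$, formulated in terms of Maxwell points. In Section~\ref{sec:proofs} we verify their hypotheses and deduce the main results. An estimate on the line is postponed to the Appendix.

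\section{Set-up of the problem}\label{sec:setup}

Following \cite{CLN}, we write $\mF(u)=\mL u+\mG(u)$, where
\[
\mL\bydef(1+\Delta)^2+\mu,\qquad \mG(u)\bydef P'(u),\qquad P(u)\bydef-\frac\nu3u^3+\frac14u^4 .
\]
A \emph{localized pattern} is a nonzero real $u\in H^2(\R^d)$ with $\mF(u)=0$. Since $H^k(\R^d)$ is an algebra for $k\ge2$ and $d\le3$, it belongs to every $H^k$. It is \emph{non-radial} if it is not radially symmetric about any point, and its \emph{mass} is $\|u\|_2^2$.

We denote by $C_N$ the group of planar rotations by multiples of $2\pi/N$, and by $D_N$ the group generated by $C_N$ and $(x_1,x_2)\mapsto(x_1,-x_2)$. The space of $\cG$-invariant functions in $H^2(\R^d)$ is $H^2_\cG$. The gradient of an invariant functional at an invariant function is invariant, so its critical points in $H^2_\cG$ are critical in $H^2$.

We fix a smooth non-decreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. The letters $c,C$ denote positive constants which may change from line to line. The next lemma gives both uniform bounds and decay.

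\begin{lemma}\label{lem:weight}
Let $\mu>0$. There are $\epsilon,C>0$ with the following property. If $u\in H^4(\R^d)$ satisfies $u\,\mL u\le\frac\mu2u^2+M\mathbf 1_K$ for a measurable set $K$ and some $M>0$, then
\[
u(y)^2\le CMe^{-\epsilon\operatorname{dist}(y,K)}\qquad\text{for all }y\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $\eta(x)=\exp(-\epsilon\sqrt{1+|x-y|^2})$ and $w=\eta u$. The operator $\eta\mL\eta^{-1}-\mL$ has order three and its coefficients are $O(\epsilon)$ in $C^1$. Hence, for small $\epsilon$,
\[
M\int_K\eta^2\ge\int\eta^2\left(u\,\mL u-\frac\mu2u^2\right)\ge\|(1+\Delta)w\|_2^2+\frac\mu2\|w\|_2^2-C\epsilon\|w\|_{H^2}^2\ge c\|w\|_{H^2}^2 .
\]
The claim follows from the embedding $H^2\subset L^\infty$.
\end{proof}

\subsection{Energy and Maxwell points}\label{sec:maxwell}

Let $\Omega$ be $\R$, $\R^2$, $\R^3$ or the cylinder $\Sigma_L\bydef\R\times(\R/L\mathbb Z)$, on which we use coordinates $(s,t)$. Equation \eqref{eq:SH} is the gradient flow of
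\[
E_\mu(u)\bydef\int_\Omega e_\mu(u),\qquad e_\mu(u)\bydef\frac12(u+\Delta u)^2+\frac\mu2u^2+P(u).
\]
The \emph{Maxwell point} $\Lambda(\Omega)$ is the smallest $\mu\ge0$ such that $E_\mu\ge0$ on $H^2(\Omega)$. Minimizing the quadratic polynomial $\lambda\mapsto\lambda^{-2}E_\mu(\lambda u)$ gives
\begin{equation}\label{eq:formula}
\Lambda(\Omega)=\max\left\{0,\ \sup_{u\ne0}\frac1{\|u\|_2^2}\left(\frac{2\nu^2}9\,\frac{(\int u^3)^2}{\int u^4}-\|(1+\Delta)u\|_2^2\right)\right\}\le\frac{2\nu^2}9 .
\end{equation}
In particular, $\Lambda(\Omega)$ is a convex function of $\nu^2$. We set
\[
\mu_d\bydef\Lambda(\R^d),\qquad\Lambda(L)\bydef\Lambda(\Sigma_L)\ \text{ for }L>0,\qquad\Lambda(0)\bydef\mu_1 .
\]
A compactly supported function of negative energy can be extended, constantly or periodically, in a further direction and cut off far away. This shows that
\begin{equation}\label{eq:chain}
\mu_1\le\Lambda(L)\le\mu_2\le\mu_3 .
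\end{equation}
Moreover,
\begin{equation}\label{eq:coercive}
E_\mu(u)\ge c\,\cN(u)\quad\text{if }\mu>\Lambda(\Omega),\qquad\text{where }\cN(u)\bydef\|u\|_{H^2}^2+\|u\|_4^4 .
\end{equation}
For $\mu\ge\bar\mu\bydef1+\nu^2$, this follows from $\frac\nu3|u|^3\le\frac{\nu^2}2u^2+\frac1{18}u^4$. For smaller $\mu$, it follows by writing $E_\mu$ as a convex combination of $E_{\Lambda(\Omega)}$ and $E_{\bar\mu}$.

\begin{lemma}\label{lem:hexagon}
Let $L_h\bydef4\pi/\sqrt3$. If
\[
0<\mu<\max\left\{\frac{8\nu^2}{135},\ \ 0.1289\,\nu^2-\frac1{25},\ \ 0.1743\,\nu^2-\frac17\right\},
\]
then $E_\mu(\phi)<0$ for some $\phi\in C_c^\infty(\Sigma_{L_h})$ which is even in $t$. In particular, $\mu<\Lambda(L_h)$.
\end{lemma}

\begin{proof}
The hexagon pattern $h=2\cos s+4\cos(s/2)\cos(\sqrt3t/2)$ satisfies $(1+\Delta)h=0$, and the means of $h,h^2,h^3,h^4$ are $0,6,12,90$. As in \eqref{eq:formula}, some multiple of $k+h$, with $k\in\R$, has negative mean energy if
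\[
k^2+\mu(k^2+6)<\frac{2\nu^2}9\,\frac{(k^3+18k+12)^2}{k^4+36k^2+48k+90}.
\]
The choices $k=0,\frac12,1$ give the three bounds. It remains to cut off at large $|s|$.
\end{proof}

Radial functions are almost one-dimensional far from their center. This is how we will exclude radial symmetry.

\begin{lemma}\label{lem:radial}
If $\mu>\mu_1$ and $d\in\{2,3\}$, then $E_\mu$ is bounded below on the radial functions in $H^2(\R^d)$.
\end{lemma}

\begin{proof}
We may assume $\mu<\bar\mu$. For $u=u(r)$, let $e^1$ be the density $e_{\mu_1}(u)$ with $\Delta u$ replaced by $u''$, and let $q=u''^2+u'^2+u^2+u^4$. For $s\ge1$, the function $\vartheta(r-s)u(r)$ has $E_{\mu_1}\ge0$ on the line. Hence
\[
\int_s^\infty e^1\,dr\ge-C\int_s^{s+1}q\,dr .
\]
Let $R\ge1$ and $\rho(r)=r^{d-1}\vartheta(r/R-1)$, so that $0\le\rho'(s)\le Cs^{d-1}/R$. We multiply by $\rho'(s)$ and integrate in $s$. Since $|e_{\mu_1}(u)-e^1|\le Cq/R$ for $r\ge R$, we get
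\[
\int_{\R^d}\vartheta(|x|/R-1)\,e_{\mu_1}(u)\,dx\ge-\frac CR\,\cN(u).
\]
As $e_{\mu_1}(u)\ge\min P$, it follows that $E_{\mu_1}(u)\ge-CR^{-1}\cN(u)-CR^d$. Now write $E_\mu$ as a convex combination of $E_{\mu_1}$ and $E_{\bar\mu}\ge c\,\cN$, and take $R$ large.
\end{proof}

\section{Variational analysis}\label{sec:analysis}

In this section $\nu>0$ is arbitrary. We first construct patterns at fixed parameters. We then study how two patterns interact, in order to construct patterns of prescribed mass.

\subsection{Confinement by curvature}

\begin{theorem}[\bf Infinitely many patterns]\label{th:confinement}
Let $d=2$ and assume that
\begin{equation}\label{eq:criterion}
\Lambda(L_*)<\mu<\Lambda(L_0)\qquad\text{for some }0<L_0<L_* .
\end{equation}
Let $\cG_N=C_N$. If $E_\mu$ is negative at some function on $\Sigma_{L_0}$ which is even in $t$, one may also take $\cG_N=D_N$. Set $R_N\bydef NL_*/(2\pi)$ and $\delta\bydef\mu/(4\nu)$. There are $N_0,c,C>0$ such that, for every $N\ge N_0$, there is a non-empty compact set $\cS_N\subset H^2_{\cG_N}$ with the following properties.
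\begin{enumerate}
\item[(i)] Every $u\in\cS_N$ is a non-radial localized pattern and a local minimizer of $E_\mu$ in $H^2_{\cG_N}$.
\item[(ii)] Every $u\in\cS_N$ satisfies $E_\mu(u)\le-cN^2$ and $|u(x)|\le Ce^{-c(|x|-R_N)_+}$. The set $\{u>\delta\}$ lies in the disk $|x|<R_N$ and has area at least $cN^2$.
\item[(iii)] For every $\epsilon>0$ there is $\epsilon'>0$ such that each solution of \eqref{eq:SH} starting in $H^2_{\cG_N}$ within distance $\epsilon'$ of $\cS_N$ remains within distance $\epsilon$ of $\cS_N$ for all positive times.
\end{enumerate}
\end{theorem}

Under \eqref{eq:criterion}, $E_\mu$ is unbounded below on $H^2_{\cG_N}$. We therefore penalize values above $\delta$ outside the disk of radius $R_N$, and show afterwards that the penalty is not felt. Define
\[
\Phi(z)\bydef\nu^2z^2\,\vartheta(z/\delta-1),\qquad \tilde E_N(u)\bydef E_\mu(u)+\int_{\R^2}\vartheta(|x|-R_N)\,\Phi(u)\,dx .
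\]
The function $\Phi$ is non-decreasing and vanishes for $z\le\delta$. Considering $z\le2\delta$ and $z\ge2\delta$ separately, we find
\begin{equation}\label{eq:Phi}
P(z)+\Phi(z)\ge-\frac\mu4z^2,\qquad z\left(P'(z)+\Phi'(z)\right)\ge-\frac\mu2z^2\qquad\text{for all }z\in\R .
\end{equation}
We let $\cS_N$ be the set of global minimizers of $\tilde E_N$ in $H^2_{\cG_N}$.

\begin{lemma}\label{lem:penalized}
For large $N$, the set $\cS_N$ is non-empty and every minimizing sequence is precompact. Moreover, every $u\in\cS_N$ satisfies
\begin{equation}\label{eq:bounds}
\tilde E_N(u)\le-cN^2,\qquad|u(x)|\le Ce^{-c(|x|-R_N)_+},\qquad\|u\|_{C^k}\le C(k)\ \text{ for all }k,
\end{equation}
with constants independent of $N$ and $u$.
\end{lemma}

\begin{proof}
Let $K=\{|x|\le R_N+1\}$. By \eqref{eq:Phi},
\[
\tilde E_N(u)=\frac12\|(1+\Delta)u\|_2^2+\frac\mu4\|u\|_2^2+\int W_N(x,u)\,dx\qquad\text{with }W_N\ge-C\mathbf 1_K .
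\]
The first two terms form the square of a Hilbert norm equivalent to that of $H^2$. The last one is weakly lower semicontinuous by Fatou's lemma. Hence a minimizing sequence has a subsequence converging weakly to a minimizer. The norms must converge too, so the convergence is strong.

A minimizer solves $\mL u+P'(u)+\vartheta(|x|-R_N)\Phi'(u)=0$. From \eqref{eq:Phi}, $z\Phi'(z)\ge0$ and $-zP'(z)\le\nu^4$, we get $u\,\mL u\le\frac\mu2u^2+\nu^4\mathbf 1_K$. Lemma~\ref{lem:weight} gives the second bound in \eqref{eq:bounds}, and interior elliptic estimates give the third.

For the first bound, choose $\phi\in C_c^\infty(\Sigma_{L_0})$ with $E_\mu(\phi)<0$, even in $t$ if $\cG_N=D_N$. Put $\rho_0=NL_0/(2\pi)$ and wrap $\phi$ around the circle of radius $\rho$:
\[
\phi_\rho(re^{i\theta})\bydef\phi(r-\rho,\rho_0\theta).
\]
Then $\phi_\rho\in H^2_{\cG_N}$. The quantity $E_\mu(\phi_\rho)/N$ is the energy of $\phi$ on $\Sigma_{L_0}$, computed with the measure $\frac{\rho+s}{\rho_0}\,ds\,dt$ and with $\Delta$ replaced by
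\begin{equation}\label{eq:polar}
\partial_s^2+\frac1{\rho+s}\,\partial_s+\frac{\rho_0^2}{(\rho+s)^2}\,\partial_t^2 .
\end{equation}
Hence there is $\epsilon>0$ such that $E_\mu(\phi_\rho)\le\frac N2E_\mu(\phi)$ whenever $(1-\epsilon)\rho_0\le\rho\le\rho_0$ and $N$ is large. Since $L_0<L_*$, these functions are supported in $|x|<R_N$. At least $cN$ of them have disjoint supports, and their sum has $\tilde E_N\le-cN^2$.
\end{proof}

The key step is that minimizers vanish asymptotically at the radii where the corresponding cylinder prefers the trivial state.

\begin{lemma}\label{lem:vanishing}
Let $N_n\to\infty$, and let $u_n\in\cS_{N_n}$ be $C_{M_n}$-invariant for some integers $M_n$. Let $r_n\to\infty$ satisfy $2\pi r_n/M_n\to L\in[0,\infty)$. Then a subsequence of
\[
U_n(s,t)\bydef u_n\big((r_n+s)e^{it/r_n}\big)
\]
converges in $C^\infty_{loc}$ to a function $U$ which is $L$-periodic in $t$, and independent of $t$ if $L=0$. If $\mu>\Lambda(L)$, then $U=0$.
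\end{lemma}

\begin{proof}
The convergence follows from \eqref{eq:bounds}, which also shows that $U$ and its derivatives are bounded. Denote the mean in $t$ by $\langle\cdot\rangle$. For integers $T\ge0$, set
\[
\omega(T)\bydef\int_{T\le|s|\le T+1}\left\langle U^2+|\nabla U|^2+|D^2U|^2\right\rangle ds,\qquad\chi_T(s)\bydef\vartheta(|s|-T).
\]
The function $\chi_T(|x|-r_n)u_n$ belongs to $H^2_{\cG_{N_n}}$, and its penalty does not exceed that of $u_n$. By minimality, its energy $E_\mu$ is at least $E_\mu(u_n)$. The two functions agree where $\big||x|-r_n\big|\ge T+1$. We divide the difference of the energies by $2\pi r_n$ and let $n\to\infty$, using \eqref{eq:polar} with $\rho=\rho_0=r_n$. This gives
\[
\int_{|s|\le T+1}\langle e_\mu(U)\rangle\,ds\le\int_{T\le|s|\le T+1}\langle e_\mu(\chi_TU)\rangle\,ds\le C\omega(T).
\]
Consequently $E_\mu((1-\chi_T)U)\le C\omega(T)$ on $\Sigma_L$, or on $\R$ if $L=0$. If $\mu>\Lambda(L)$, then \eqref{eq:coercive} yields
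\[
\sum_{j<T}\omega(j)\le C\omega(T).
\]
As $\omega$ is bounded, it is summable. Then $\omega(T)\to0$, and the same inequality gives $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:confinement}]
We claim that, for large $N$,
\begin{equation}\label{eq:inactive}
|u(x)|\le\delta/2\qquad\text{for all }u\in\cS_N\text{ and }|x|\ge R_N .
\end{equation}
Otherwise there are $N_n\to\infty$, $u_n\in\cS_{N_n}$ and $|x_n|\ge R_{N_n}$ with $|u_n(x_n)|>\delta/2$. By \eqref{eq:bounds}, $|x_n|-R_{N_n}$ is bounded, so $2\pi|x_n|/N_n\to L_*$. This contradicts Lemma~\ref{lem:vanishing} with $r_n=|x_n|$ and $M_n=N_n$.

By \eqref{eq:inactive} and the embedding $H^2\subset L^\infty$, we have $\tilde E_N=E_\mu$ on a neighborhood of $\cS_N$. So the elements of $\cS_N$ are local minimizers of $E_\mu$ and solve $\mF(u)=0$. Their energy is at most $-cN^2$, and $\mu>\mu_1$ by \eqref{eq:chain}. By Lemma~\ref{lem:radial}, they are non-radial for large $N$. The density $e_\mu(u)$ is bounded below, and it is non-negative where $u\le\delta$. Hence $\{u>\delta\}$ has area at least $cN^2$. This proves (i) and (ii).

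For (iii) we argue as in \cite{CL}. For small $\epsilon$, the precompactness of minimizing sequences shows that the infimum of $E_\mu$ over $\{u\in H^2_{\cG_N}:\operatorname{dist}(u,\cS_N)=\epsilon\}$ is strictly larger than $\min\tilde E_N$. The flow \eqref{eq:SH} is continuous in $H^2$, preserves the symmetry and does not increase $E_\mu$. A solution starting close enough to $\cS_N$ therefore never reaches distance $\epsilon$.
\end{proof}

\subsection{Interaction of two patterns}

Let $d\in\{2,3\}$ and $\mu>0$. Define $b\in\mathbb C\setminus\R$ by $b^2=-1-i\sqrt\mu$ and $a\bydef\Re b>0$. Then $\mL=(-\Delta+b^2)(-\Delta+\bar b^2)$. By partial fractions, as in \cite{CLN}, $\mL^{-1}$ is the convolution with the bounded function
\[
f_0(x)=\frac{\Im K_0(b|x|)}{2\pi\sqrt\mu}\quad(d=2),\qquad f_0(x)=\frac{\Im e^{-b|x|}}{4\pi\sqrt\mu\,|x|}\quad(d=3).
\]
Set $\sigma(r)\bydef(1+r)^{-(d-1)/2}e^{-ar}$. There is a complex constant $\gamma_d\ne0$ such that
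\begin{equation}\label{eq:green}
\begin{aligned}
&f_0(x)=|x|^{-\frac{d-1}2}\Re\big(\gamma_de^{-b|x|}\big)+o(\sigma(|x|))&&\text{as }|x|\to\infty,\\
&|f_0(x-y)|\le C\sigma(|x|)(1+|y|)e^{a|y|}&&\text{for all }x,y.
\end{aligned}
\end{equation}

Let $w$ be a localized pattern and $S_w\bydef\mL w=-\mG(w)$, so that $w=f_0*S_w$ and $|S_w|\le Cw^2$. Lemma~\ref{lem:weight}, with the bounded set $K=\{w>\mu/(2\nu)\}$, gives $|w|\le Ce^{-\alpha|x|}$ for some $\alpha>0$. The convolution formula improves $\alpha$ to any number below $\min\{2\alpha,a\}$. After finitely many steps $2\alpha>a$, and \eqref{eq:green} gives
\begin{equation}\label{eq:decay}
|w(x)|\le C\sigma(|x|),\qquad|S_w(x)|\le Ce^{-a|x|}|w(x)| .
\end{equation}
The \emph{far-field amplitude}
\[
\cA_w(\omega)\bydef\int_{\R^d}S_w(y)e^{b\,\omega\cdot y}\,dy,\qquad|\omega|=1,
\]
is therefore well defined and real analytic on the sphere. The following statement of Rellich type is proven by a classical division argument; compare \cite{Hormander}.

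\begin{lemma}\label{lem:rellich}
The far-field amplitude of a localized pattern is not identically zero.
\end{lemma}

\begin{proof}
Assume $\cA_w=0$ and write $S=S_w$. Let $\tau_0\in[a,\infty]$ be the supremum of those $\tau$ for which $e^{\tau|x|}w\in L^2$. By \eqref{eq:decay}, $\hat S(\zeta)=\int S(y)e^{-i\zeta\cdot y}dy$ is holomorphic in the tube $\mathcal T=\{|\Im\zeta|<\tau_0+a\}$.

The smooth hypersurface $Z=\{\zeta\cdot\zeta=-b^2\}$ consists of the points
\[
\zeta=ib\,(\omega\cosh t+i\omega'\sinh t),\qquad\omega,\omega'\in\R^d\text{ orthonormal},\quad t\ge0 .
\]
At such a point $|\Im\zeta|^2=a^2\cosh^2t+(\Im b)^2\sinh^2t$, which increases with $t$. So $Z\cap\mathcal T$ is connected. By assumption $\hat S$ vanishes on the sphere $\{t=0\}$, of which $Z$ is the complexification. Hence $\hat S=0$ on $Z\cap\mathcal T$. Since $S$ is real, also $\hat S=0$ on $\bar Z\cap\mathcal T$. The symbol $l(\zeta)=(\zeta\cdot\zeta+b^2)(\zeta\cdot\zeta+\bar b^2)$ vanishes only on these two disjoint hypersurfaces, and to first order. Therefore $\hat w=\hat S/l$ extends holomorphically to $\mathcal T$.

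Let $\mathbf e_1$ be the first basis vector. The polynomial $z\mapsto l(\zeta+z\mathbf e_1)$ is monic of degree four, so the mean of the logarithm of its modulus on $|z|=\rho$ is at least $4\log\rho$. The subharmonicity of $\log|\hat w|$ and Jensen's inequality give
\[
\rho^4|\hat w(\zeta)|\le\frac1{2\pi}\int_0^{2\pi}|\hat S(\zeta+\rho e^{i\theta}\mathbf e_1)|\,d\theta .
\]
We take $L^2$ norms in $\Re\zeta$ with $\Im\zeta=\eta$ fixed. By the Plancherel and Paley-Wiener theorems,
\begin{equation}\label{eq:carleman}
\|e^{\eta\cdot x}w\|_2\le\rho^{-4}\|e^{\eta\cdot x+\rho|x_1|}S\|_2<\infty\qquad\text{if }|\eta|+\rho<\tau_0+a .
\end{equation}
With $\rho=a/2$ this gives $\tau_0\ge\tau_0+a/2$, so $\tau_0=\infty$. By \eqref{eq:decay}, we then have
\[
\|e^{\eta\cdot x}w\|_2\le C\|e^{\eta\cdot x-a|x|/2}w\|_2\qquad\text{for all }\eta\in\R^d.
\]
For $R$ large, independent of $\eta$, the contribution of $|x|>R$ can be absorbed on the left. Thus $\|e^{\eta\cdot x}w\|_2\le Ce^{R|\eta|}$, and $w$ has compact support.

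The condition $\cA_w=0$ is invariant under translations, so we may assume that the maximum of $x_1$ on the support of $w$ is $0$. Since $|S|\le C|w|$, inequality \eqref{eq:carleman} with a large fixed $\rho$ gives
\[
\|e^{\tau x_1}w\|_2\le\tfrac12\|e^{\tau x_1+\rho|x_1|}w\|_2\qquad\text{for all }\tau>0.
\]
As $\tau\to\infty$, the normalized measure $e^{2\tau x_1}w^2dx$ concentrates at $x_1=0$. So the ratio of the two norms tends to $1$, a contradiction.
\end{proof}

\begin{prop}[\bf Attraction]\label{prop:attraction}
Let $w_0,w_1\in H^2(\R^d)$ solve $\mF(w)=0$ for the same $\mu>0$, with $w_1\ne0$. Assume either that $\cG$ is trivial and $w_0\ne0$, or that $d=2$, $\cG=C_N$ with $N\ge7$, and $w_0\in H^2_\cG$. Then there is $v\in H^2_\cG$ such that
\[
\|v\|_2^2=\|w_0\|_2^2+|\cG|\,\|w_1\|_2^2\qquad\text{and}\qquad E_\mu(v)<E_\mu(w_0)+|\cG|\,E_\mu(w_1).
\]
\end{prop}

\begin{proof}
Let $w,w'$ be localized patterns and $|\omega|=1$. By \eqref{eq:green}, \eqref{eq:decay} and dominated convergence, as $D\to\infty$,
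\begin{equation}\label{eq:pair}
\begin{aligned}
\big(\mL w,\,w'(\cdot-D\omega)\big)_2&=\iint S_w(x)S_{w'}(y)f_0(D\omega+y-x)\,dx\,dy\\
&=D^{-\frac{d-1}2}\Re\left(\gamma_de^{-bD}\cA_w(\omega)\cA_{w'}(-\omega)\right)+o(\sigma(D)).
\end{aligned}
\end{equation}
We now choose solutions $v_j$ centered at points $Dp_j$, where the smallest distance between the $p_j$ is $1$. We always take $p_0=0$ and $v_0=w_0$.

If $\cG$ is trivial, Lemma~\ref{lem:rellich} allows us to choose a unit vector $p_1$ and to rotate $w_1$ so that $z\bydef\cA_{w_0}(p_1)\cA_{w_1}(-p_1)\ne0$. We take $v_1=w_1(\cdot-Dp_1)$.

If $\cG=C_N$, let $\mathcal R$ be the rotation by $2\pi/N$. For $1\le j\le N$, let $p_j=\mathcal R^jp$ be the vertices of a regular polygon of side $1$, and let $v_j(x)=w_1(\mathcal R^{-j}x-Dp)$. Since $N\ge7$ we have $|p|>1$, so the closest pairs are the adjacent vertices. For each such pair, the product of amplitudes in \eqref{eq:pair} is $z\bydef\cA_{w_1}(\omega)\cA_{w_1}(-\mathcal R^{-1}\omega)$, with $\omega=\mathcal Rp-p$. By Lemma~\ref{lem:rellich} and analyticity, $\cA_{w_1}$ has finitely many zeros. So we can orient the polygon in such a way that $z\ne0$.

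In both cases $V\bydef\sum_jv_j\in H^2_\cG$. The polynomial $P(V)-\sum_jP(v_j)-\sum_{i\ne j}P'(v_i)v_j$ contains only monomials $v_i^2v_j^2$ with $i\ne j$, and monomials with at least three distinct factors. The distances from any point to three distinct centers add up to at least $3D/2$. By \eqref{eq:decay}, the integral of this polynomial is $O(e^{-5aD/4})$. Using $P'(v_i)=-\mL v_i$ and \eqref{eq:pair}, we obtain
\[
E_\mu(V)-\sum_jE_\mu(v_j)=-\sum_{i<j}(\mL v_i,v_j)_2+O(e^{-5aD/4})=-|\cG|\,D^{-\frac{d-1}2}\Re\big(\gamma_dze^{-bD}\big)+o(\sigma(D)).
\]
Since $b\notin\R$, we can let $D\to\infty$ along values for which $\gamma_dze^{-bD}>0$. The right-hand side is then at most $-c\sigma(D)$.

Finally, $\|V\|_2^2-\sum_j\|v_j\|_2^2$ and $E_\mu'(V)V$ are both $O(e^{-3aD/4})$. So $v=\lambda V$ has the required mass for some $\lambda=1+O(e^{-3aD/4})$, and $E_\mu(v)-E_\mu(V)=O(e^{-3aD/2})=o(\sigma(D))$.
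\end{proof}

\subsection{Minimization at fixed mass}

\begin{theorem}[\bf Patterns of prescribed mass]\label{th:mass}
Let $\nu>0$ and $d\in\{2,3\}$. Let $\cG$ be trivial or, if $d=2$, one of the groups $C_N$ with $N\ge7$. There is $m_0>0$, independent of $\cG$, such that for every $m\ge m_0|\cG|$ the infimum
\[
J(m)\bydef\inf\left\{E_{\mu_d}(u):u\in H^2_\cG,\ \|u\|_2^2=m\right\}
\]
is attained. Every minimizer $u$ is a localized pattern for some parameter $\mu(u)>0$, and $\mu(u)\to\mu_d$ uniformly as $m/|\cG|\to\infty$. If $\mu_1<\mu_d$, then $m_0$ can be chosen so that every minimizer is non-radial.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hexagon} and \eqref{eq:chain}, $\mu_d>0$. Hence, given $\epsilon>0$, there is $\phi\in C_c^\infty(\R^d)$ with $E_{\mu_d}(\phi)<\epsilon\|\phi\|_2^2$. Any mass can be reached by adding $\cG$-orbits of translates of $\phi$ and one orbit of a translate of $\lambda\phi$, with $0\le\lambda\le1$ and all supports disjoint. Thus $0\le J(m)\le\epsilon m+C_\epsilon|\cG|$, and so
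\begin{equation}\label{eq:sublinear}
J(m)/m\to0\qquad\text{as }m/|\cG|\to\infty .
\end{equation}

For $u\ne0$, define $\mu(u)$ by $E'_{\mu(u)}(u)u=0$. Suppose that $u$ has mass $m$ and $E_{\mu_d}(u)\le\epsilon m$, with $\epsilon\le1$. Then $\cN(u)\le CE_{\bar\mu}(u)\le Cm$. So the polynomial $p(\lambda)=E_{\mu_d}(\lambda u)/m$ has bounded coefficients. It is non-negative and $p(1)\le\epsilon$. Evaluating it at $1\pm\sqrt\epsilon$ gives
\begin{equation}\label{eq:multiplier}
|\mu_d-\mu(u)|=|p'(1)|\le C\sqrt\epsilon .
\end{equation}
By Ekeland's principle \cite{Ekeland}, $J(m)$ has a bounded minimizing sequence $(u_n)$ such that $\mu(u_n)$ converges to some $\mu$ and $E_\mu'(u_n)\to0$. If $m_0$ is large, \eqref{eq:sublinear} and \eqref{eq:multiplier} give $\mu>0$. On the constraint, $E_\mu-E_{\mu_d}$ is constant, so $(u_n)$ also minimizes $E_\mu$ there.

We apply the usual splitting of bounded Palais-Smale sequences \cite{Lions}. Subtract the weak limit $w_0$, which is a solution. The remainder is again a Palais-Smale sequence. If it tends to zero in $L^\infty$, then it does so in $H^2$, because $\mu>0$. Otherwise, translates of it converge weakly to a localized pattern $w_1$, centered at points that go to infinity. Subtract the whole $\cG$-orbit of this profile and repeat. Localized patterns have norm bounded away from zero, so each step lowers the limit of $(\mL\,\cdot,\cdot)_2$ by a fixed amount, and the process stops. We obtain a solution $w_0\in H^2_\cG$, possibly zero, and localized patterns $w_1,\dots,w_k$ with
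\[
m=\|w_0\|_2^2+|\cG|\sum_{i=1}^k\|w_i\|_2^2,\qquad\lim_{n\to\infty}E_\mu(u_n)=E_\mu(w_0)+|\cG|\sum_{i=1}^kE_\mu(w_i).
\]
If $\cG$ is trivial, we translate the sequence so that $w_0\ne0$.

Suppose $k\ge1$. Take the function $v$ of Proposition~\ref{prop:attraction}, add orbits of very distant translates of $w_2,\dots,w_k$, and multiply by a factor close to $1$ to restore the mass $m$. The result has energy below $\lim E_\mu(u_n)$, a contradiction. So $k=0$ and $w_0$ is a minimizer.

Every minimizer $u$ solves $\mF(u)=0$ with parameter $\mu(u)$, by the Lagrange multiplier rule. Its limit is given by \eqref{eq:sublinear} and \eqref{eq:multiplier}. Finally, if $\mu_1<\mu'<\mu_d$, then $E_{\mu'}(u)=J(m)-\frac12(\mu_d-\mu')m\to-\infty$ as $m/|\cG|\to\infty$. So $u$ is non-radial by Lemma~\ref{lem:radial}.
\end{proof}

\section{Proofs of existence of large localized patterns}\label{sec:proofs}

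In this section we verify the conditions \eqref{eq:criterion} and $\mu_1<\mu_d$ for explicit parameters. We begin with a cylinder on which hexagons do not fit.

\begin{lemma}\label{lem:gap}
Let $0<\nu\le1/6$ and $L_*=6\pi/\sqrt5$. Then $\Lambda(L_*)=0$, and $\Lambda(L)=0$ for $0\le L\le L_*/2$.
\end{lemma}

\begin{proof}
On $\Sigma_{L_*}$, let $\tau u(s,t)=u(s+3\pi,t+L_*/2)$. This translation changes the sign of every bounded solution of $(1+\Delta)u=0$. More precisely, we claim that
\begin{equation}\label{eq:shift}
\|u+\tau u\|_2\le8\|(1+\Delta)u\|_2 .
\end{equation}
The frequencies on $\Sigma_{L_*}$ are $(\xi,n\sqrt5/3)$, with $\xi\in\R$ and $n\in\mathbb Z$. So it suffices to show that
\[
\left|\cos\frac{\pi(3\xi+n)}2\right|\le4\left|1-\frac59n^2-\xi^2\right|\qquad\text{for }\xi\ge0 .
\]
For $|n|\ge2$ the right-hand side exceeds $1$. For $|n|\le1$ it equals $4|\xi-k|(\xi+k)$, where $k=1$ if $n=0$ and $k=2/3$ if $n=\pm1$. The left-hand side is at most $\frac{3\pi}2|\xi-k|$, which settles the case $\xi+k\ge3\pi/8$. If $\xi+k<3\pi/8$ and $n=0$, the right-hand side again exceeds $1$. If $\xi+k<3\pi/8$ and $n=\pm1$, then $y=3\xi/2\le4/5$, and
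\[
\sin\pi y\le4y(1-y)\le\tfrac{16}9(1-y^2).
\]
This proves \eqref{eq:shift}. Setting $X=\|(1+\Delta)u\|_2$ and $Y=\|u\|_4^2$, we deduce
\[
2\int u^3=\int(u+\tau u)\left(u^2-u\,\tau u+(\tau u)^2\right)\le24XY .
\]
Hence $E_0(u)\ge\frac12X^2-4\nu XY+\frac14Y^2\ge0$, since $16\nu^2\le\frac12$.

For $0<L\le L_*/2$ we use $\tau u=u(s+3\pi,t)$ instead. All nonzero frequencies in $t$ now have modulus at least $2\sqrt5/3$, so \eqref{eq:shift} holds again. The case $L=0$ follows from \eqref{eq:chain}.
\end{proof}

\begin{theorem}[\bf The dihedral patterns]\label{th:dihedral}
Let $d=2$, $0<\nu\le1/6$ and $0<\mu<\Lambda(L_h)$. This includes all $0<\mu<8\nu^2/135$. For every sufficiently large $N$, the conclusions of Theorem~\ref{th:confinement} hold with $\cG_N=D_N$ and $R_N=3N/\sqrt5$. Moreover, the group of Euclidean symmetries of every $u\in\cS_N$ is exactly $D_N$. In particular, \eqref{eq:SH} has infinitely many pairwise non-congruent, non-radial localized patterns, with unbounded masses.
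\end{theorem}

\begin{proof}
We have $L_h<L_*=6\pi/\sqrt5$, so \eqref{eq:criterion} holds with $L_0=L_h$ by Lemma~\ref{lem:gap}. To take $\cG_N=D_N$ we need a function of negative energy on $\Sigma_{L_h}$ which is even in $t$. Accordingly, $\Lambda(L_h)$ is understood in this theorem as the Maxwell point of the functions even in $t$; this does not exceed the unrestricted one. By Lemma~\ref{lem:hexagon} it is at least $8\nu^2/135$. Theorem~\ref{th:confinement} now applies.

Let $u\in\cS_N$. Suppose that a symmetry of $u$ moves the origin. Then $u$ is invariant under rotations by $2\pi/N$ about two different points, hence under a nonzero translation. This is impossible in $L^2$. So the symmetry group is a closed subgroup of $O(2)$ containing $D_N$. If it is larger than $D_N$, it contains $C_M$ for some $M\ge2N$.

Assume that this happens for some $u_n\in\cS_{N_n}$, with $N_n\to\infty$. By Theorem~\ref{th:confinement}(ii), there are points $x_n$ with $u_n(x_n)>\delta$ and $cN_n\le|x_n|\le R_{N_n}$. Along a subsequence, $2\pi|x_n|/M_n\to L\le L_*/2$. Since $\Lambda(L)=0$, this contradicts Lemma~\ref{lem:vanishing}.
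\end{proof}

We next describe these patterns. A \emph{local profile} is a nonzero limit $U$ as in Lemma~\ref{lem:vanishing}, with $M_n=N_n$ and $r_n\le R_{N_n}$. Such profiles exist by Theorem~\ref{th:confinement}(ii). Each is a bounded solution of $\mF(U)=0$, even in $t$, on a cylinder $\Sigma_L$ with $L_*/2<L\le L_*$. For small $\nu$, they occur only near the radius $NL_h/(2\pi)=2N/\sqrt3$, and they are made of the three waves of a hexagon pattern.

\begin{prop}[\bf Hexagonal structure]\label{prop:structure}
Fix $0<\kappa<8/135$. Let $\nu_j\to0$, and let $U_j$ be a local profile on $\Sigma_{L_j}$ for the parameters $(\mu,\nu)=(\kappa\nu_j^2,\nu_j)$. Then $L_j\to L_h$ and $\|U_j\|_\infty\le C\nu_j$. After suitable translations in $s$, a subsequence of $U_j/\nu_j$ converges locally uniformly to
\[
A\cos(s+\alpha)+B\cos(s/2+\beta)\cos(\sqrt3\,t/2),\qquad\text{with }AB\ne0 .
\]
\end{prop}

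\begin{proof}
Constants in this proof do not depend on $j$. Suppose that $L_j\to L\ne L_h$ along a subsequence. If three unit vectors add up to zero, the squares of their second components add up to $3/2$. If these components are $2\pi n_i/L$, it follows that $L^2=L_h^2(n_1^2+n_1n_2+n_2^2)$. This is impossible, as $0<L<\sqrt2L_h$.

So there is a radial $\chi\in C_c^\infty(\R^2)$, equal to $1$ near the unit circle, such that for large $j$ no three frequencies of $\Sigma_{L_j}$ in its support add up to zero. For $u\in H^2(\Sigma_{L_j})$ and $p=\chi(-i\nabla)u$, we have $\int p^3=0$ and $\|p\|_4\le C\|u\|_4$. Hence
\[
\int u^3=\int(u-p)(u^2+up+p^2)\le C\|(1+\Delta)u\|_2\|u\|_4^2 .
\]
As in Lemma~\ref{lem:gap}, $\Lambda(L_j)=0$ for large $j$. This contradicts Lemma~\ref{lem:vanishing}, so $L_j\to L_h$.

We drop the index $j$. Let $M=\|U\|_\infty$, and translate in $s$ so that $\max_t|U(0,t)|\ge M/2$. Put
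\[
\eta=\operatorname{sech}(\epsilon\nu s),\qquad w=\eta U,\qquad Q=\|(1+\Delta)w\|_2^2+\kappa\nu^2\|w\|_2^2 .
\]
The functions $\eta^{\mp1}(1+\Delta)(\eta^{\pm1}w)$ differ from $(1+\Delta)w$ by at most $C\epsilon\nu\|w\|_{H^1}\le C\epsilon\sqrt Q$ in $L^2$. For a small fixed $\epsilon$, testing the equation with $\eta^2U$ therefore gives
\begin{equation}\label{eq:tested}
\tfrac12Q\le\int\eta^2(\nu U^3-U^4)\le\nu^4\int\eta^2\le C\nu^3 .
\end{equation}
The numbers $(2\pi n/L)^2$ stay away from $1$. So the Cauchy-Schwarz inequality in Fourier space gives
\[
M^2\le4\|w\|_\infty^2\le CQ\sum_{n\in\mathbb Z}\int_\R\frac{d\xi}{(1-(2\pi n/L)^2-\xi^2)^2+\kappa\nu^2}\le\frac{CQ}\nu .
\]
Together with \eqref{eq:tested}, this yields $M\le C\nu$ and $cM^2\le\int\eta^2U^3\le CM^3/\nu$. Hence $M\ge c\nu$, and the bounded function $V=U/\nu$ satisfies $\int\eta^2V^3\ge c/\nu$.

Averaging $\eta^2$ over shifts in $[0,4\pi]$ changes the last integral by $O(1)$. Since $\int\eta^2\le C/\nu$, after a translation the integral of $V^3$ over $0\le s\le4\pi$ is at least $c$. As $(1+\Delta)^2V=O(\nu^2)$, a subsequence converges to a bounded solution of $(1+\Delta)^2V=0$ on $\Sigma_{L_h}$, even in $t$. Such a solution has the stated form. The mean of its cube is $\frac38AB^2\cos(\alpha-2\beta)$, so $AB\ne0$.
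\end{proof}

We turn to quadratic coefficients that are not small.

\begin{prop}\label{prop:line}
The Maxwell point of the line satisfies $\mu_1\le0.0275$ for $\nu=3/4$, $\mu_1\le0.27$ for $\nu=8/5$, and $\mu_1\le0.5532$ for $\nu=2$.
\end{prop}

\begin{proof}
See Section~\ref{appendix}.
\end{proof}

\begin{theorem}[\bf The patterns of large mass]\label{th:large}
Let $0<\nu\le2$ and $d\in\{2,3\}$. There is $m_0>0$ such that, for every $m\ge m_0$, equation \eqref{eq:SH} has a non-radial localized pattern of mass $m$ at some parameter $\mu(m)>0$. It minimizes the energy among all functions of mass $m$, and $\mu(m)\to\mu_d$ as $m\to\infty$. If $d=2$ and $N\ge7$, the same holds among $C_N$-invariant functions for every $m\ge m_0N$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:mass} and \eqref{eq:chain}, it suffices to show that $\mu_1<\Lambda(L_h)$. By \eqref{eq:formula}, $\mu_1$ is convex in $\nu^2$ and vanishes at $\nu=0$. The three lower bounds for $\Lambda(L_h)$ in Lemma~\ref{lem:hexagon} are affine in $\nu^2$. It is therefore enough to compare them with Proposition~\ref{prop:line} at the endpoints of three intervals.

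On $0<\nu\le3/4$ we use the first bound, which exceeds $0.033$ at $\nu=3/4$. On $3/4\le\nu\le8/5$ we use the second, which exceeds $0.032$ and $0.289$ at the endpoints. On $8/5\le\nu\le2$ we use the third, which exceeds $0.303$ and $0.554$ at the endpoints.
\end{proof}

\begin{remark}
The restriction $\nu\le1/6$ enters Theorem~\ref{th:dihedral} only through Lemma~\ref{lem:gap}. At $\nu=1.6$, a single bound $\Lambda(L_*)<0.303$ with $L_*>L_h$ would give infinitely many $D_N$-invariant patterns on an open interval of $\mu$, by Theorem~\ref{th:confinement}. We have not proven such a bound.
\end{remark}

\section{Appendix: Proof of Proposition \ref{prop:line}}\label{appendix}

Let $u_*\bydef2\nu/3$. We parametrize $\mu$ by $g_0>0$, through $\mu=g_0^2-1+\frac29\nu^2$. On the line,
\[
E_\mu(u)=\int\frac12u''^2-u'^2+\frac12u^2g(u)^2,\qquad g(u)\bydef\sqrt{g_0^2+\tfrac12(u-u_*)^2}.
\]
As is customary for second order Lagrangians (see for instance \cite{BV}), we treat each interval of monotonicity separately. In this section $\langle\cdot\rangle$ is the mean over $\phi\in(0,\pi)$, and $\xi\bydef\gamma+\cos\phi$.

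\begin{lemma}\label{lem:lap}
If $\Psi(\gamma,A)\bydef\big\langle\sqrt{\sin^2\phi+\xi^2g(A\xi)^2}\big\rangle\ge1$ for all $\gamma,A\in\R$, then $\mu_1\le\mu$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R)$. The integrand is non-negative where $u'=0$. So it suffices to consider one component $I$ of $\{u'\ne0\}$, on which we may assume that $u$ decreases. There we write $u=A(\gamma+\cos\phi)$, where $A>0$ and $\phi$ increases from $0$ to $\pi$. Let $\omega=\phi'$ and $y=\sin\phi$. For either endpoint $x_0$ of $I$ we have $u'^2\le2\|u''\|_\infty|u-u(x_0)|$, so $\omega$ is bounded. Moreover,
\[
u''^2=A^2(\omega^2\cos\phi+\omega'\sin\phi)^2\ge A^2\left(\frac{1+y^2}3\,\omega^4+\frac13\big(\omega^3\sin2\phi\big)'\right).
\]
The energy on $I$ is therefore at least $\pi A^2\langle\mathcal E\rangle$, where
\[
\mathcal E\bydef\frac{1+y^2}6\,\omega^3-y^2\omega+\frac{\xi^2g(A\xi)^2}{2\omega}.
\]
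For $z\in[0,1]$, the last term is at least $\sqrt{1-z^2}\,|\xi|g(A\xi)-\frac12(1-z^2)\omega$. Set $\theta=(y^2-z^2)/(1+y^2)\ge-1$. We minimize over $\omega$, and use $(1+\theta)^{3/2}\le1+\frac32\theta+\frac12\theta^2$ and $(y+z)^2\le2(1+y^2)$. This gives
\begin{align*}
\frac{1+y^2}6\,\omega^3-\frac{1+2y^2-z^2}2\,\omega&\ge-\frac{1+y^2}3(1+\theta)^{3/2}\\
&\ge-\frac{1+y^2}3-\frac{y^2-z^2}2-\frac{(y-z)^2}2=yz-\frac{1+4y^2}3 .
\end{align*}
Optimizing in $z$, we get $\mathcal E\ge\sqrt{y^2+\xi^2g(A\xi)^2}-\frac13(1+4y^2)$. Hence $\langle\mathcal E\rangle\ge\Psi(\gamma,A)-1\ge0$.
\end{proof}

We verify the hypothesis of Lemma~\ref{lem:lap} for $(\nu,g_0)=(\frac34,0.95)$, $(\frac85,0.837)$ and $(2,0.815)$. The corresponding values of $\mu$ are at most $0.0275$, $0.27$ and $0.5532$. Since $\Psi(-\gamma,A)=\Psi(\gamma,-A)$, we may assume $\gamma\ge0$.

\subsection{Case \boldmath$0\le\gamma\le4/5$}

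Let $r=\sqrt{1-\gamma^2}$ and $k=1-r\in[0,\frac25]$. Introduce the weighted mean $[f]\bydef(1+r)\langle f/(1+\gamma\cos\phi)\rangle$. We have
\[
[1]=\frac{1+r}r,\qquad1+\gamma\cos\phi=r^2+\gamma\xi,\qquad r^2\sin^2\phi+\xi^2=(1+\gamma\cos\phi)^2 .
\]
The second identity gives the recursion $\gamma[\xi^{n+1}]+r^2[\xi^n]=(1+r)\langle\xi^n\rangle$. From it and the third identity, we find
\[
[\sin^2\phi]=1,\qquad[\xi^2]=p_2,\qquad[\xi^3]=\frac{\gamma p_3}{1+r},\qquad[\xi^4]=\frac{p_4}{1+r},
\]
where
\[
p_2=1+k-k^2,\qquad p_3=\tfrac92-2k-2k^2+k^3,\qquad p_4=\tfrac32+13k-17k^2+3k^3+3k^4-k^5 .
\]
By the third identity and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Psi}
(1+r)\Psi(\gamma,A)\ge[r\sin^2\phi+\xi^2g(A\xi)]=r+[\xi^2g(A\xi)] .
\end{equation}
So we need to show that $[\xi^2g(A\xi)]\ge1$. Let $\beta=2g_0/(\nu^2+8g_0^2)$ and
\[
\tilde g(u)\bydef\max_{|v|\le\nu}\left(g_0-\beta v^2+2\beta v(u-u_*)\right).
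\]
This function is convex and $C^1$, and it equals $g_0+\beta(u-u_*)^2$ for $|u-u_*|\le\nu$. For $|v|\le\nu$ we have $(1-\beta v^2/g_0)^2+8\beta^2v^2\le1$. So $\tilde g\le g$, by the Cauchy-Schwarz inequality.

Let $A_*=u_*[\xi^3]/[\xi^4]=u_*\gamma p_3/p_4$. Since
\[
3p_4-(1+3\gamma^2)p_3=14k-\tfrac{47}2k^2+14k^3-3k^4\ge0,
\]
we have $0\le A_*\le3\gamma u_*/(1+3\gamma^2)$. The inequalities $(1-3\gamma)^2\ge0$ and $(1-\gamma)^2\ge0$ then give $-\frac12u_*\le A_*\xi\le\frac32u_*$, so that $|A_*\xi-u_*|\le\nu$. Hence the convex function $A\mapsto[\xi^2\tilde g(A\xi)]$ has zero derivative at $A_*$. For all $A$, it follows that
\[
[\xi^2g(A\xi)]\ge[\xi^2\tilde g(A_*\xi)]=g_0p_2+\beta u_*^2\left(p_2-\frac{kp_3^2}{p_4}\right).
\]
The last bracket equals $[\xi^2]-[\xi^3]^2/[\xi^4]\ge0$, so we may replace $\beta u_*^2$ by a smaller number $B$. It remains to check that $H\bydef(g_0p_2-1)p_4+B(p_2p_4-kp_3^2)$ is non-negative for $0\le k\le\frac25$. Expanding,
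\begin{align*}
H={}&\tfrac32(g_0+B-1)+\left(\tfrac{29}2g_0-13-\tfrac{23}4B\right)k+\left(17-\tfrac{11}2g_0+\tfrac{25}2B\right)k^2-(27g_0+3+13B)k^3\\
&+(23g_0-3+6B)k^4+(1-g_0-B)k^5-4g_0k^6+g_0k^7 .
\end{align*}
The table lists admissible values of $B$ and the first four coefficients of $H$.
\[
\begin{array}{ccc|rrrr}
\nu&g_0&B&1&k&k^2&k^3\\\hline
3/4&0.95&0.06&0.015&0.43&12.525&-29.43\\
8/5&0.837&0.23&0.1005&-2.186&15.2715&-28.589\\
2&0.815&0.31&0.1875&-2.965&16.3925&-29.035
\end{array}
\]
In all three cases, the terms of degree four and higher add up to at least $16k^4$. In the first row, $H\ge0$ follows from $k^3\le\frac25k^2$. In the second and third rows we first subtract a square and then use the same inequality, which gives
\begin{align*}
H&\ge(0.3-3.5k+4k^2)^2+(0.0105-0.086k+0.38k^2),\\
H&\ge(0.4-3.5k+4k^2)^2+(0.0275-0.165k+0.52k^2),
\end{align*}
respectively. In each line the last quadratic has negative discriminant, so $H\ge0$.

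\subsection{Case \boldmath$\gamma\ge4/5$}

We have $\Psi(\gamma,A)\ge\Psi_0(\gamma)\bydef\big\langle\sqrt{\sin^2\phi+g_0^2\xi^2}\big\rangle$. The function $\Psi_0$ is even and convex, so $\Psi_0(\gamma)\ge\Psi_0(4/5)$. At $\gamma=4/5$ we have $p_2=1.24$, and $1.24\,g_0>1$ in all three cases. Inequality \eqref{eq:Psi}, with $g$ replaced by the constant $g_0$, gives $\Psi_0(4/5)\ge1$. This completes the proof of Proposition~\ref{prop:line}. \qed

\end{document}
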